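\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf The typical structure of dense regular $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s, Kleitman and Rothschild proved that almost all triangle-free graphs are bipartite. Pr\"omel and Steger extended this to every $(r+1)$-chromatic forbidden graph $H$ with a critical edge.

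We decide when the same holds for $n$-vertex regular graphs of any given linear degree: almost all of the $H$-free ones are $r$-partite unless $r=2$ and $n$ is odd. For triangles and odd $n$ we determine the first two terms of the logarithm of the count for all linear degrees up to $n/4$, and show that there is a phase transition at $n/4$. In particular, for odd $n$ there are $2^{n^2/4-(2^{-3/2}+o(1))n^{3/2}}$ regular triangle-free graphs on $n$ vertices.
\end{abstract}

\section{Introduction}

What does a typical graph with no copy of a fixed graph $H$ look like? Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} answered this for triangles, and Kolaitis, Pr\"omel and Rothschild~\cite{KPR} for all cliques. Call an edge of $H$ \emph{critical} if deleting it lowers the chromatic number. The general result is as follows.

\begin{theorem}[Pr\"omel--Steger,~\cite{PS}]\label{PS}
Let $H$ have chromatic number $r+1\ge3$. Almost all $H$-free graphs are $r$-partite if and only if $H$ has a critical edge.
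\end{theorem}

Our subject is the same question for $d$-regular graphs on $n$ vertices. Theorem~\ref{PS} gives no information about these. For instance, its exceptions form a $2^{-\Theta(n)}$ proportion of the triangle-free graphs, and so far outnumber the regular ones.

The problem is understood at the two ends of the range of $d$. Triangle-free $d$-regular graphs were enumerated by Bollob\'as~\cite{Bol} and Wormald~\cite{Wor} for fixed $d$, and by McKay, Wormald and Wysocka~\cite{MWW} for $d=o(n^{1/5})$. At the other end, the minimum degree alone determines the structure.

\begin{theorem}[Andr\'asfai--Erd\H{o}s--S\'os,~\cite{AES}; Erd\H{o}s--Simonovits,~\cite{ES}]\label{AES}
An $n$-vertex triangle-free graph of minimum degree greater than $2n/5$ is bipartite. If $H$ has chromatic number $r+1\ge3$ and a critical edge, then there is $\eta>0$ such that, for large $n$, every $n$-vertex $H$-free graph of minimum degree at least $(1-1/r-\eta)n$ is $r$-partite.
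\end{theorem}

As far as we know, the problem was open for all linear degrees below the range of such minimum degree theorems, even for triangles. There is one evident obstruction. A regular bipartite graph of positive degree has parts of equal size, so its order is even. Our first result says that there is no other.

\begin{theorem}[typical structure]\label{main}
Let $H$ have chromatic number $r+1\ge3$ and let $\eta>0$. Let $n$ be large, $d\ge\eta n$ and $dn$ even.
\begin{enumerate}
\item Suppose that $H$ has a critical edge, and that $n$ is even if $r=2$. Then all but a $2^{-\Omega(n)}$ proportion of the $d$-regular $H$-free graphs on $n$ vertices are $r$-partite.
\item Suppose that $H$ has no critical edge, $r\ge3$ and $d\le(1-1/r-\eta)n$. Then only an $O(n^{-2})$ proportion of them are $r$-partite.
\end{enumerate}
\end{theorem}

Next we consider triangle-free graphs of odd order. Let $R(n,d)$ be the number of $d$-regular triangle-free graphs on $n$ vertices. Logarithms are to base two and $h$ is the binary entropy function. For $0<p\le1/2$ and $p\le\theta\le1$, put
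\[
g_p(\theta)=h(p)-\theta\,h(p/\theta),\qquad
\mu(p)=\min_{p\le\theta\le1-p}g_p(\theta)\,g_p(1-\theta),\qquad
\kappa(p)=\tfrac12\sqrt{p\,\mu(p)}.
\]
The function $g_p$ is strictly decreasing with $g_p(1)=0$. Thus $\kappa$ is positive. It is also continuous and at most $1/2$, and $\kappa(1/2)=2^{-3/2}$.

\begin{theorem}[odd order]\label{odd}
Let $\eta>0$, let $n$ be odd and $d$ even, and put $p=2d/n$.
\begin{enumerate}
\item If $\eta n\le d\le n/4$, then
\[
\log R(n,d)=h(p)\,\frac{n^2}{4}-\bigl(\kappa(p)+o(1)\bigr)n^{3/2}.
\]
Almost all of these graphs can be made bipartite by deleting $(1+o(1))d/2$ edges which together cover $O(\sqrt n)$ vertices.
\item If $(1/4+\eta)n\le d\le n/2$, then $R(n,d)\le2^{h(p)n^2/4-\Omega(n^2)}$.
\end{enumerate}
\end{theorem}

In the second part we prove only an upper bound, and the correct exponent for $n/4<d<2n/5$ remains open. Summing over the degree gives the following.

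\begin{corollary}\label{all}
Let $H$ have chromatic number $r+1\ge3$ and a critical edge. Almost all regular $H$-free graphs on $n$ vertices are $r$-partite, unless $r=2$ and $n$ is odd. For odd $n$, the number of regular triangle-free graphs on $n$ vertices is
\[
2^{n^2/4-(2^{-3/2}+o(1))n^{3/2}}.
\]
\end{corollary}

\subsection{Wider context}

Erd\H{o}s, Frankl and R\"odl~\cite{EFR} found the leading term of the logarithm of the number of $H$-free graphs for every non-bipartite $H$. Typical structure with a prescribed number of edges was studied by Osthus, Pr\"omel and Taraz~\cite{OPT} for triangles and by Balogh, Morris, Samotij and Warnke~\cite{BMSW} for cliques. Prescribing the number of edges is one constraint, whereas regularity imposes $n$ of them. The parity of $n$ is already known to matter in the extremal problem for regular $H$-free graphs: see Caro and Tuza~\cite{CT} and Cambie, de Joannis de Verclos and Kang~\cite{CJK}.

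Our reduction to nearly $r$-partite graphs follows the classical scheme of~\cite{KPR,PS,EFR}. The last step of that scheme resamples the neighbourhoods of a few vertices, which destroys regularity. We replace it by two operations. The first is a switching in the style of~\cite{MWW}. The second is the trade between two rows of a matrix used for sampling by Verhelst~\cite{Ver} and Strona et al.~\cite{Str}. The upper bound in Theorem~\ref{odd} also uses the container idea of Kleitman and Winston~\cite{KW}.

\subsection{The constant in Theorem~\ref{odd} and some motivation}

If the vertices of a $d$-regular graph are split into sets $A$ and $B$, then
\begin{equation}\label{parity}
e(A)-e(B)=\tfrac d2\,(|A|-|B|).
\end{equation}
For odd $n$, the larger side therefore spans at least $d/2$ edges. Each vertex on such an edge has a restricted neighbourhood on the other side, and this costs order $n$ bits. So it is best to pack the edges into a nearly complete bipartite graph between two sets $S,T\subset A$ of order $\sqrt n$.

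The neighbourhoods of $S$ and $T$ in $B$ are then disjoint, which is possible only up to about $d=n/4$. If $S$ is given a proportion $\theta$ of $B$, then each vertex of $S$ loses about $g_p(\theta)n/2$ bits and each vertex of $T$ loses about $g_p(1-\theta)n/2$. Minimising the total subject to $|S||T|=d/2$ gives $\kappa(p)n^{3/2}$.

\subsection{Notation}

Graphs are labelled, with vertex set $[n]$. We write $K_r(t)$ for the complete $r$-partite graph with parts of size $t$. Throughout, $dn$ is even and
\[
m=\Bigl(1-\frac1r\Bigr)\frac{n^2}{2},\qquad p=\frac{rd}{(r-1)n},\qquad Z=2^{h(p)m}.
\]
Thus a $d$-regular graph has $pm$ edges. By Theorem~\ref{AES}, after decreasing $\eta$, we may assume in all proofs that
\[
\eta\le p\le1-\eta.
\]

A \emph{partition} is an ordered partition $\Pi=(V_1,\dots,V_r)$ of $[n]$. The \emph{inner graph} of $G$ consists of its edges inside the parts, and the \emph{cross graph} consists of the rest. We call $G$ \emph{$\Pi$-partite} if its inner graph is empty. Let $\cP_\Pi$ be the set of $d$-regular $\Pi$-partite graphs and let $\cP=\bigcup_\Pi\cP_\Pi$.

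Put $\alpha=\eta^2/(200r)$. The letters $c$ and $\gamma$ denote positive constants depending only on $\eta$ and $H$. The constant $\eps>0$ is sufficiently small in terms of these, and $n$ is sufficiently large in terms of $\eps$. The constant implicit in $O(\eps n)$ does not depend on $\eps$.

\subsection{Tools}

We use two standard facts from the regularity method. The first is obtained by taking blow-ups of reduced graphs, as in~\cite{EFR}.

\begin{lemma}\label{cover}
Let $\chi(H)=r+1$ and $\beta>0$. For large $n$, there is a family of $2^{O(n)}$ $K_{r+1}$-free graphs on $[n]$ such that every $H$-free graph on $[n]$ has at most $\beta n^2$ edges outside some member of the family.
\end{lemma}

Say that $G$ is \emph{$\eps$-uniform} for $\Pi$ if
\[
\bigl|e(X,Y)-p|X||Y|\bigr|\le\eps n^2
\]
whenever $X$ and $Y$ are subsets of two different parts. The second fact is a case of the embedding lemma~\cite[Theorem~2.1]{KS}.

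\begin{lemma}\label{embed}
For each $\xi>0$ and $t$, the following holds for sufficiently small $\eps$ and large $n$. If $G$ is $\eps$-uniform for $\Pi$ and the sets $X_i\subset V_i$ each have size at least $\xi n$, then $G$ contains a $K_r(t)$ with one part in each $X_i$.
\end{lemma}

F\"uredi~\cite{Fur} proved that a $K_{r+1}$-free graph $C$ on $[n]$ can be made $r$-partite by deleting at most $m-e(C)$ edges. The theorem of Motzkin and Straus~\cite{MS} gives
\begin{equation}\label{mantel}
\sum_{vw\in E(F)}x_vx_w\le\frac14\Bigl(\sum_v x_v\Bigr)^2
\end{equation}
for triangle-free $F$ and non-negative weights $x_v$. We use Hoeffding's inequality~\cite{Hoe} for binomial and hypergeometric variables. Finally, we need a special case of the enumeration of bipartite graphs by degree sequence.

\begin{lemma}[Canfield--Greenhill--McKay,~\cite{CGM}]\label{CGM}
Let $a,b=\Theta(n)$ and let $\lambda$ be bounded away from $0$ and $1$. Let $s_1,\dots,s_a$ and $t_1,\dots,t_b$ be integer sequences with common sum $\lambda ab$, where $s_i=\lambda b+O(\sqrt n)$ and $t_j=\lambda a+O(\sqrt n)$ uniformly. The number of bipartite graphs with these degrees on two fixed parts is
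\[
\Theta(1)\binom{ab}{\lambda ab}^{-1}\prod_i\binom b{s_i}\prod_j\binom a{t_j}
=2^{h(\lambda)ab-O(n\log n)}.
\]
If both sequences are constant, then the factor $\Theta(1)$ is $e^{-1/2}+o(1)$.
\end{lemma}

\section{Good partitions}\label{sec:good}

We count graphs by comparing them with a binomial random graph. Write $C_p$ for the random subgraph of $C$ which keeps each edge independently with probability $p$.

\begin{lemma}\label{transfer}
Let $e(C)\le m$ and $f\ge0$. If $\cA$ is a family of spanning subgraphs of $C$, each with $pm-f$ edges, then
\[
|\cA|\le Z\,\eta^{-f}(1-\eta)^{m-e(C)}\,\mathbb P(C_p\in\cA).
\]
\end{lemma}

\begin{proof}
Each member of $\cA$ has probability
\[
p^{pm-f}(1-p)^{e(C)-pm+f}=Z^{-1}\Bigl(\frac{1-p}{p}\Bigr)^f(1-p)^{e(C)-m}.\qedhere
\]
\end{proof}

Usually $C$ will be the complete $\Pi$-partite graph, in which case we write $G_\Pi$ for $C_p$ and have $m-e(C)=\frac12\sum_i(|V_i|-n/r)^2$.

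Call $\Pi$ \emph{$\eps$-good} for $G$ if the following properties hold.
\begin{enumerate}
\item $\Pi$ is \emph{balanced}: every part has size within $\eps n$ of $n/r$.
\item $G$ is $\eps$-uniform for $\Pi$.
\item The inner graph has maximum degree at most $\eps n$.
\end{enumerate}

\begin{lemma}\label{uniform}
For every $\eps>0$ there is $\beta>0$ such that the following holds. There are at most $Z2^{-\beta n^2}$ pairs $(G,\Pi)$ in which $G$ is $d$-regular, the inner graph has at most $\beta n^2$ edges, and Property~1 or~2 fails.
\end{lemma}

\begin{proof}
There are at most $r^n2^{h(\beta)n^2}$ choices for $\Pi$ and the inner graph. Fix them and apply Lemma~\ref{transfer} to the cross graphs. If Property~1 fails, then $m-e(C)\ge\eps^2n^2/2$. By Hoeffding's inequality, $G_\Pi$ fails Property~2 with probability at most $2\cdot4^ne^{-2\eps^2n^2}$. For small $\beta$, either saving outweighs the factor $r^n2^{h(\beta)n^2}\eta^{-\beta n^2}2^{\beta n^2}$.
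\end{proof}

For the rest of this section, $H$ has a critical edge. Hence, for $t=|H|$, it is a subgraph of $K_r(t)$ with one edge added inside a part.

\begin{lemma}\label{rough}
For every $\eps>0$, all but $Z2^{-\Omega(n^2)}$ of the $d$-regular $H$-free graphs have an $\eps$-good partition.
\end{lemma}

\begin{proof}
Take $\eps'\le\eps$ small enough for Lemma~\ref{embed} with $\xi=\eps$, and take $\beta$ from Lemma~\ref{uniform} for $\eps'$. Apply Lemma~\ref{cover} with a constant $\beta'$ much smaller than $\beta$. Assign to each graph $G$ a member $C$ of the family which contains all but at most $\beta'n^2$ of its edges.

By Lemma~\ref{transfer}, the number of $G$ with $e(C)\le m-\beta n^2/2$ is at most
\[
2^{O(n)}\,2^{h(\beta')n^2}\,Z\,\eta^{-\beta'n^2}(1-\eta)^{\beta n^2/2}=Z2^{-\Omega(n^2)}.
\]
For any other $G$, choose $\Pi$ to minimise the number of inner edges. By F\"uredi's theorem there are at most $\beta n^2/2+\beta'n^2\le\beta n^2$ of them. By Lemma~\ref{uniform}, we may assume that Properties~1 and~2 hold with $\eps'$.

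If a vertex has more than $\eps n$ neighbours in its own part, then by minimality it has that many in every part. By Lemma~\ref{embed} its neighbourhood contains $K_r(t)$, and so $G$ contains $H$. Thus Property~3 holds.
\end{proof}

A pair of vertices in the same part is \emph{$\xi$-thin} if it has fewer than $\xi n$ common neighbours in some other part. By Lemma~\ref{embed},
\begin{equation}\label{thin}
\text{if $G$ is $H$-free and $\Pi$ is $\eps$-good for $G$, then every inner edge is $\alpha$-thin.}
\end{equation}

An inner graph $F$ with Property~3 and matching number $\nu$ is determined by the neighbourhoods of the $2\nu$ vertices of a maximum matching. Hence
\begin{equation}\label{countF}
e(F)\le2\eps\nu n,\qquad\text{and there are at most }\bigl(n2^{h(\eps)n}\bigr)^{2\nu}\text{ such }F.
\end{equation}

\begin{lemma}\label{large}
Consider the $d$-regular $H$-free graphs together with their $\eps$-good partitions.
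\begin{enumerate}
\item At most $r^nZ2^{-\gamma\nu n}$ have an inner graph with matching number $\nu$.
\item If $r=2$, at most $2^nZ2^{-\gamma kn}$ have an inner graph with exactly $k$ non-isolated vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Pi$ and the inner graph $F$. Some part contains at least $\nu/r$ disjoint edges of $F$. In $G_\Pi$, the number of common neighbours of such a pair in another given part is binomial with mean at least $\eta^2n/(2r)$. Different pairs are independent, so all are $\alpha$-thin with probability at most $2^{-2\gamma\nu n}$, for a suitable $\gamma$. Since $\eps$ is small, the first bound follows from \eqref{thin}, \eqref{countF} and Lemma~\ref{transfer}.

For the second bound, some part contains at least $k/2$ of the non-isolated vertices. Two-colouring a spanning forest gives a set $L$ of at least $k/4$ of them, each with an $F$-neighbour outside $L$. Expose the neighbourhoods in $G_\Pi$ of the other vertices of this part. We need only consider outcomes in which these all have size at least $d-\eps n\ge\eta n/4$. Each vertex of $L$ then expects at least $\eta^2n/4$ common neighbours with a chosen $F$-neighbour outside $L$, and these numbers are independent. So all inner edges are $\alpha$-thin with probability at most $2^{-2\gamma kn}$. There are at most $(n2^{h(\eps)n})^k$ choices of $F$, each with at most $\eps kn$ edges, and Lemma~\ref{transfer} applies again.
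\end{proof}

\section{Regular $r$-partite graphs}\label{sec:partite}

Lemma~\ref{large} is too weak when the inner graph is small, because $|\cP|$ is much less than $Z$. In this section we prepare a direct comparison with $\cP$. The graph $H$ plays no role here.

Call a vertex \emph{rich} if it has at least $\eta n/(3r)$ neighbours in every other part. Call a pair in one part \emph{rich} if it has at least $30\alpha n$ common neighbours in every other part.

Suppose that $\Pi$ is balanced and $G$ is $2\eps$-uniform. If $Y\subset V_j$ has size at least $\eta n/(3r)$, then at most $12r\eps n/\eta^2$ vertices of any other part have fewer than $\eta|Y|/2$ neighbours in $Y$. Applying this with $Y=V_j$ and with $Y=N(x)\cap V_j$ gives two facts.
\begin{itemize}
\item All but $O(\eps n)$ vertices are rich.
\item A rich vertex $x$ forms a rich pair with all but $O(\eps n)$ vertices of its part.
\end{itemize}

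The next lemma restores regularity at the cost of a constant factor for each missing edge.

\begin{lemma}[repairing degrees]\label{repair}
Let $\Pi$ be balanced and let $U$ be a set of at most $n^{3/4}$ vertices. Let $(s_v)_{v\in[n]}$ be non-negative integers with sum $2f$, where $f\le n^{7/4}$ is an integer. If $r=2$, suppose that their sum over each part is $f$. Let $\cA$ be a family of $\eps$-uniform $\Pi$-partite graphs in which each $v$ has degree $d-s_v$.

Then there is $\cA'\subset\cP_\Pi$ with $|\cA'|\ge c^f|\cA|$ such that each $G'\in\cA'$ is $2\eps$-uniform and, for some $G\in\cA$, satisfies $N_{G'}(u)\supset N_G(u)$ for all $u\in U$.
\end{lemma}

\begin{proof}
Fix a list of $f$ pairs $(x,y)$ in which each $v$ occurs $s_v$ times. We allow $x=y$ when $r\ge3$, and put $x$ and $y$ in different parts when $r=2$.

Process the pairs in order. For the current pair, choose distinct $a,b,a',b'\notin U\cup\{x,y\}$ such that $aa'$ and $bb'$ are edges, while $xa$, $yb$ and $a'b'$ are non-edges between different parts. Delete the two edges and add the three non-edges. This adds one to the degree of $x$ and one to the degree of $y$, changes no other degree, and deletes no edge at $U$. The whole process alters at most $5f=o(n^2)$ pairs, so the graph stays $2\eps$-uniform.

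We count the choices at one step. Each of $x$ and $y$ has at least $(1-1/r-\eps)n-d\ge\eta n/2-\eps n$ non-neighbours outside its part. So there are at least $(\eta n/4)^2$ ways to choose $a$ and $b$, both rich. There are distinct $j,\ell$ with $a\notin V_j$ and $b\notin V_\ell$. This is clear for $r\ge3$, and for $r=2$ it holds because $a$ and $b$ are in different parts. Between $N(a)\cap V_j$ and $N(b)\cap V_\ell$ there are at least $\eta(\eta n/(3r))^2-2\eps n^2$ non-edges, and all but $o(n^2)$ of them can serve as $a'b'$.

Thus each step has at least $cn^4$ choices. The new graph and $(a,b,a',b')$ together determine the old graph, so at each step the new family is at least $c$ times as large as the old one.
\end{proof}

\begin{lemma}\label{lower}
If $r\ge3$, then $|\cP|\ge Z2^{-O(n^{8/5})}$. If $r=2$ and $n$ is even, then $|\cP|\ge Z2^{-O(n\log n)}$. In both cases,
\[
\sum_\Pi|\cP_\Pi|\le2^{o(n)}|\cP|.
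\]
\end{lemma}

\begin{proof}
The bound for $r=2$ follows from Lemma~\ref{CGM}. For $r\ge3$, take parts as equal as possible and include each cross pair independently with probability $p-n^{-2/5}$. With probability $1-o(1)$, the result is $\eps$-uniform and has all degrees in $[d-2n^{3/5},d]$. Each such outcome has $pm-O(n^{8/5})$ edges, and so has probability at most $Z^{-1}2^{O(n^{8/5})}$. There are at most $n^n$ degree sequences, so at least $Z2^{-O(n^{8/5})}$ of these outcomes share one. Their total deficiency is even because $dn$ is even. Now apply Lemma~\ref{repair} with $U=\emptyset$.

For the last claim, Lemma~\ref{uniform} shows that the pairs $(G,\Pi)$ failing Property~1 or~2 contribute $o(|\cP|)$ to the sum. Suppose that $G\in\cP_\Pi$ has both properties, and take any proper $r$-colouring of $G$. A most frequent colour on $V_i$ is used there at least $n/(2r^2)$ times. By uniformity it is used only $O(\eps n)$ times outside $V_i$. These $r$ colours are therefore distinct, and up to a permutation the colouring agrees with $\Pi$ on all but $O(\eps n)$ vertices. Since $\eps$ can be arbitrarily small, the claim follows.
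\end{proof}

\begin{lemma}[thin pairs are rare]\label{trade}
Let $\Pi$ be balanced and $1\le\nu\le n^{2/3}$. Fix $\nu$ disjoint pairs, each inside a part. At most $2^{-\gamma\nu n}|\cP_\Pi|$ members of $\cP_\Pi$ are $2\eps$-uniform and make all these pairs $2\alpha$-thin.
\end{lemma}

\begin{proof}
Some part, say $V_1$, contains $\ell\ge\nu/r$ of the pairs. Call them $x_1y_1,\dots,x_\ell y_\ell$. In each graph being counted we can greedily find rich pairs $x_1'y_1',\dots,x_\ell'y_\ell'$ in $V_1$ so that all $4\ell$ vertices are distinct. Fix these new vertices, in at most $n^{2\ell}$ ways.

Divide $\cP_\Pi$ into classes by recording all edges which avoid the $4\ell$ vertices, together with the sets
\[
N(x_i)\cup N(x_i'),\quad N(x_i)\cap N(x_i'),\quad N(y_i)\cup N(y_i'),\quad N(y_i)\cap N(y_i').
\]
In a uniformly random member of a class, $N(x_i)$ consists of the recorded intersection and a uniformly random half of the symmetric difference. The same holds for $N(y_i)$, and all these choices are independent. Indeed, every such choice gives a $d$-regular $\Pi$-partite graph.

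Consider a class containing a graph in which all the new pairs are rich. For each $i$ and each $j\ne1$, the set
\[
X=\bigl(N(x_i)\cup N(x_i')\bigr)\cap\bigl(N(y_i)\cup N(y_i')\bigr)\cap V_j
\]
depends only on the class and has size at least $30\alpha n$. By Hoeffding's inequality, $|X\cap N(x_i)|\ge|X|/3$ except with probability at most $e^{-|X|/18}$. Given this, $|X\cap N(x_i)\cap N(y_i)|\ge|X|/9>2\alpha n$ except with probability at most $e^{-|X|/54}$. The required proportion is therefore at most $n^{2\ell}(2re^{-\alpha n/2})^\ell\le2^{-\gamma\nu n}$.
\end{proof}

\section{Typical structure -- proof of Theorem~\ref{main}}

\begin{proof}[Proof of the first part]
By Lemmas~\ref{rough}, \ref{large} and~\ref{lower}, we may discard the graphs with no $\eps$-good partition, and those having an $\eps$-good partition whose inner graph has matching number greater than $n^{2/3}$. Together these number at most $Z2^{-\Omega(n^{5/3})}\le2^{-n}|\cP|$.

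If $r=2$, we also discard the graphs having an $\eps$-good partition with unequal parts. By \eqref{parity}, the inner graph then has at least $d/2$ edges, and so at least $\sqrt d$ non-isolated vertices. By Lemmas~\ref{large} and~\ref{lower}, there are at most $Z2^{-\Omega(n^{3/2})}\le2^{-n}|\cP|$ such graphs. For the remaining graphs, \eqref{parity} shows that the two parts span equally many edges.

Every remaining graph which is not $r$-partite has an $\eps$-good partition $\Pi$ whose inner graph $F$ has matching number $\nu\in[1,n^{2/3}]$. Fix $\Pi$, $F$ and a maximum matching of $F$, with vertex set $U$. Let $\cA$ be the family of cross graphs which occur. Apply Lemma~\ref{repair} with $s_v=\deg_F(v)$.

By \eqref{thin}, the matched pairs are $\alpha$-thin in each member of $\cA$. Each vertex of $U$ gains at most $\eps n$ neighbours in the repair, so they are $2\alpha$-thin in each member of $\cA'$. Lemma~\ref{trade} and \eqref{countF} give
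\[
|\cA|\le c^{-2\eps\nu n}\,2^{-\gamma\nu n}|\cP_\Pi|.
\]
Summing over $F$ and $\Pi$, the number of graphs under consideration is at most
\[
\sum_{\nu\ge1}\bigl(n^22^{2h(\eps)n}c^{-2\eps n}2^{-\gamma n}\bigr)^\nu\sum_\Pi|\cP_\Pi|
\le2^{-\gamma n/2+o(n)}|\cP|,
\]
by Lemma~\ref{lower} and the choice of $\eps$. Every member of $\cP$ is $H$-free, so we are done.
\end{proof}

\begin{proof}[Proof of the second part]
By Lemmas~\ref{uniform} and~\ref{lower}, at least half of the graphs in $\cP$ are $\Pi$-partite and $\eps$-uniform for some balanced $\Pi$. Each of these has $\Omega(n^2)$ rich pairs $xy$ in $V_1$. For each pair there are $\Omega(n^2)$ non-edges $ab$ with $a\in N(x)\cap V_2$ and $b\in N(y)\cap V_3$. Replace $xa$ and $yb$ by $xy$ and $ab$.

The new graph is $d$-regular and becomes $r$-partite when $xy$ is deleted. As $H$ has no critical edge, it is $H$-free. By Lemma~\ref{embed}, it contains two copies of $K_{r+1}$ whose only common vertices are $x$ and $y$. So $xy$ is the only edge whose deletion makes it $r$-partite, and it arises in at most $2n^2$ ways. This gives $\Omega(n^2)|\cP|$ different $d$-regular $H$-free graphs.
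\end{proof}

\begin{remark}
For $r=2$ we obtain an asymptotic formula. An $\eps$-uniform member of $\cP_\Pi$ is connected, since two components would give sets of size $d$ in different parts with no edges between them. It therefore has a unique bipartition. By Lemmas~\ref{CGM} and~\ref{uniform}, for even $n$ and $\eta n\le d\le(1/2-\eta)n$,
\[
R(n,d)=\frac{1+o(1)}{2\sqrt e}\binom n{n/2}\binom{n/2}d^{n}\binom{n^2/4}{dn/2}^{-1}.
\]
\end{remark}

\section{Odd order -- proof of Theorem~\ref{odd}}

Now $H=K_3$, $n$ is odd and $d$ is even, so $Z=2^{h(p)n^2/4}$.

The second part of the theorem is quick. For $d>2n/5$ there are no graphs at all, by Theorem~\ref{AES} and \eqref{parity}. Otherwise, suppose that a graph has an $\eps$-good partition. By \eqref{parity} there is an inner edge. Its ends have disjoint neighbourhoods in the other part, so $2(d-\eps n)\le(1/2+\eps)n$. This is false when $d\ge(1/4+\eta)n$, and Lemma~\ref{rough} gives the bound.

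For the first part we may pass to a subsequence on which $p\to q\in(0,1/2]$, since $\kappa$ is continuous. Write $g=g_q$ and $\mu=\mu(q)$.

\begin{lemma}\label{oddlower}
If $p\to q\in(0,1/2]$ and $d\le n/4$, then $R(n,d)\ge Z2^{-(\kappa(q)+o(1))n^{3/2}}$.
\end{lemma}

\begin{proof}
Let $\theta$ attain the minimum defining $\mu$. Split $[n]$ into $A$ and $B$ with $|A|=|B|+1$. As $n$ is odd, $2d\le|B|$. So we can split $B$ into $B_1$ and $B_2$, each of size at least $d$, with $|B_1|=(\theta+o(1))|B|$. Take disjoint $S,T\subset A$ of sizes
\[
s=\left\lceil\sqrt{\frac{d\,g(1-\theta)}{2g(\theta)}}\,\right\rceil,\qquad
t=\left\lceil\sqrt{\frac{d\,g(\theta)}{2g(1-\theta)}}\,\right\rceil.
\]
Since $st\ge d/2$, we can fix a bipartite graph $F$ between $S$ and $T$ with exactly $d/2$ edges.

Join each $v\in S$ to any $d-\deg_F(v)$ vertices of $B_1$, and each $v\in T$ to any $d-\deg_F(v)$ vertices of $B_2$. The logarithm of the number of choices is
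\[
\frac n2\Bigl(s\bigl(h(q)-g(\theta)\bigr)+t\bigl(h(q)-g(1-\theta)\bigr)\Bigr)+o(n^{3/2}).
\]
Let $A'=A\setminus(S\cup T)$. Each vertex of $B$ still needs $d-O(\sqrt n)$ edges, and these demands sum to $d|B|-(d(s+t)-d)=d|A'|$. By Lemma~\ref{CGM}, the logarithm of the number of ways to complete a $d$-regular graph with edges between $A'$ and $B$ is
\[
|A'||B|\,h(d/|B|)-O(n\log n)=\log Z-\frac n2(s+t)h(q)+o(n^{3/2}).
\]
All these graphs are triangle-free, because $F$ is bipartite and no vertex of $B$ has neighbours in both $S$ and $T$. Adding the two estimates, we fall short of $\log Z$ by
\[
\frac n2\bigl(sg(\theta)+tg(1-\theta)\bigr)+o(n^{3/2})
=n\sqrt{\mu d/2}+o(n^{3/2})=(\kappa(q)+o(1))n^{3/2}.\qedhere
\]
\end{proof}

The matching upper bound must cover every possible inner graph. Note that it allows $p$ to approach $1/2$ from above.

\begin{lemma}\label{oddupper}
Let $p\to q\in(0,1/2]$ and fix $K,\lambda\ge1$. Consider the $d$-regular triangle-free graphs having a partition $(A,B)$ such that $e(A)\ge\lambda d/2$ and the inner graph has at most $K\sqrt n$ non-isolated vertices. There are at most
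\[
Z2^{-(\sqrt\lambda\,\kappa(q)-o(1))n^{3/2}}
\]
of them.
\end{lemma}

\begin{proof}
Fix the partition and the inner graph $F$, in $2^{O(n)}$ ways. We have $e(F)=O(n)$, so \eqref{parity} gives $|B|=n/2+O(1)$. Let $W$ be the set of non-isolated vertices of $F[A]$. For each $b\in B$, the set $N(b)\cap W$ is independent in $F$.

We first cover these independent sets by a few sparse sets. For $T\subset W$, let $C(T)$ consist of the vertices of $W\setminus N_F(T)$ with fewer than $n^{1/4}$ $F$-neighbours outside $N_F(T)$. This set spans at most $Kn^{3/4}$ edges. Given an independent $I\subset W$, start with $T=\emptyset$ and repeatedly add to $T$ a vertex of $I\setminus C(T)$. Each step enlarges $N_F(T)$ by at least $n^{1/4}$, so we finish with $I\subset C(T)$ and $|T|\le Kn^{1/4}$.

Hence there are $2^{O(n^{5/4}\log n)}$ ways to choose such a set $C_b\supset N(b)\cap W$ for every $b\in B$. Fix a choice, and for $w\in W$ put $B_w=\{b:w\in C_b\}$. The neighbourhood of $w$ in $B$ must be a subset of $B_w$ of size
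\[
d_w=d-\deg_F(w)=(q+o(1))|B|.
\]
We may assume that $|B_w|\ge d_w$ for every $w$. Then $\theta_w=\max\{q,|B_w|/|B|\}$ differs from $|B_w|/|B|$ by $o(1)$. In $G_\Pi$, the vertex $w$ has a permitted neighbourhood with probability
\begin{equation}\label{row}
\binom{|B_w|}{d_w}p^{d_w}(1-p)^{|B|-d_w}\le2^{-(g(\theta_w)-o(1))n/2}.
\end{equation}
The error term is uniform in $w$, and the events are independent.

Double counting gives
\[
\sum_{vw\in E(F[W])}|B_v\cap B_w|=\sum_{b\in B}e(F[C_b])\le Kn^{3/4}|B|.
\]
So all but $Kn^{7/8}$ edges $vw$ of $F[W]$ have $|B_v\cap B_w|\le n^{-1/8}|B|$. For these edges $\theta_v+\theta_w\le1+o(1)$. Since $g$ is continuous and decreasing, $g(\theta_v)g(\theta_w)\ge\mu-o(1)$. As $F$ is triangle-free, \eqref{mantel} yields
\[
\Bigl(\sum_{w\in W}g(\theta_w)\Bigr)^2\ge4\bigl(\mu-o(1)\bigr)\Bigl(\frac{\lambda d}2-Kn^{7/8}\Bigr)=(\lambda q\mu-o(1))n.
\]
Since $|W|=O(\sqrt n)$, the product of the probabilities \eqref{row} is at most $2^{-(\sqrt\lambda\,\kappa(q)-o(1))n^{3/2}}$. Apply Lemma~\ref{transfer} and sum over the $2^{o(n^{3/2})}$ choices made above.
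\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{odd}]
By Lemmas~\ref{rough} and~\ref{large}, there is a constant $K$ such that all but $Z2^{-n^{3/2}}$ of the graphs have a partition $(A,B)$ whose inner graph has at most $K\sqrt n$ non-isolated vertices. Taking $|A|>|B|$, we have $e(A)\ge d/2$. As $\kappa\le1/2$, Lemma~\ref{oddupper} with $\lambda=1$ gives
\begin{equation}\label{upper}
R(n,d)\le Z2^{-(\kappa(q)-o(1))n^{3/2}}\qquad\text{whenever }p\to q\in(0,1/2].
\end{equation}
With Lemma~\ref{oddlower}, this proves the formula.

Now take $\lambda=1+\xi$ for any fixed $\xi>0$. The same two lemmas show that almost all of the graphs have $e(A)<(1+\xi)d/2$. By \eqref{parity} they also have $e(B)<\xi d/2$, which proves the structural statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
For small $\eta$, at most $2^{n^2/8}$ graphs have maximum degree below $\eta n$. Unless $r=2$ and $n$ is odd, Lemma~\ref{lower} with $p=1/2+O(1/n)$ gives $2^{m-o(n^2)}$ regular $r$-partite graphs. As $m\ge n^2/4$, the first claim follows by summing Theorem~\ref{main} over $d$.

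For the second claim, the lower bound is Lemma~\ref{oddlower} with $d$ the largest even integer not exceeding $n/4$. Here $h(p)=1-O(n^{-2})$. For the upper bound, choose $d$ to maximise $R(n,d)$. Then $\eta n\le d\le2n/5$, and Lemmas~\ref{rough} and~\ref{large} give $R(n,d)\le Z2^{O(n)}$. The lower bound therefore forces $h(p)\to1$, that is, $p\to1/2$. Now use \eqref{upper}, together with $Z\le2^{n^2/4}$ and the fact that there are at most $n$ possible degrees.
\end{proof}

\section{Concluding remarks}

The main case we have not settled is that of triangle-free graphs of odd order with $n/4<d<2n/5$. The construction of Lemma~\ref{oddlower} is a subgraph of a blow-up of $C_5$ with two classes of order $\sqrt n$. It is natural to try classes of linear size once $d$ exceeds $n/4$, but we do not know whether this is optimal.

\begin{question}
Let $n$ be odd, let $d$ be even and suppose that $d/n\to x\in(1/4,2/5)$. Does $n^{-2}\log R(n,d)$ converge, and if so, to what?
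\end{question}

Two further problems remain. The switching in the second part of Theorem~\ref{main} needs three parts. When there are two equal parts, \eqref{parity} forces inner edges to appear on both sides at once, so the converse for $3$-chromatic $H$ may have a different answer. Finally, we have considered only linear degrees. For even $n$, it would be interesting to know whether regular triangle-free graphs become bipartite at degree of order $\sqrt{n\log n}$, as happens when only the number of edges is prescribed~\cite{OPT}.

\end{document}
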